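\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator*{\avg}{avg}

\title{Vector-valued Gaussian free field conditioned to avoid a ball:\\
The height to constant order and the rate of freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
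\maketitle

\begin{abstract}
We condition the $N$-component planar Gaussian free field on a box of side $n$ to avoid a ball at every site of a subdomain. We prove that its macroscopic averages in the bulk lie within $O(1)$ of $m_n\theta$, where $m_n=2\log n-\frac{N+2}{4}\log\log n$ and $\theta$ is a single uniform unit vector. At each bulk site the field satisfies a central limit theorem around $m_n\theta$, and the correlation of two bulk spins at macroscopic distance is $1-(N-1+o(1))/(4\log n)$. We also find the logarithm of the probability of the conditioning event up to $O(\log n)$. The results on the height and on the probability are new for the scalar hard wall as well.
\end{abstract}

\section{Introduction}

A random surface that must avoid an obstacle moves away from it, to make room for its own fluctuations. Bolthausen, Deuschel and Giacomin \cite{BDG} determined the leading order of this entropic repulsion for the planar Gaussian free field (GFF) above a hard wall. Motivated by the spin $O(N)$ model, Korzhenkova and Sep\'ulveda \cite{KS} considered an $\R^N$-valued GFF that must avoid a ball. They proved that, outside a set of $o(n^2)$ sites, the norm of the conditioned field is $(2+o(1))\log n$, and that its directions, called spins, align at distances up to $n^\nu$ for every $\nu<1$ (at all distances if $N=1$).

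Two later works go further. Pei \cite{Pei} found the leading order of the probability of the conditioning event for $N\ge2$, and extended the alignment to macroscopic distances, again outside an exceptional set and without a rate. That paper asks for the removal of the exceptional set, for rates, for the correct centring, and for the next term of the probability. For the scalar hard wall, Fels, Louidor and Wu \cite{FLW} showed that the next term has order $\log n\log\log n$. They left its coefficient undetermined, and the height of the conditioned field remained known only to leading order. Sharp results were available on the tree \cite{FHL}.

The aim of this paper is to determine the height up to a bounded error, the second term of the probability, and the rate of alignment, for every $N\ge1$.

\subsection*{Overview of main results}

Let $\Lambda=[-\frac12,\frac12]^2$. Let $D\subset\Lambda$ be a non-empty open set with smooth boundary, at positive distance from $\partial\Lambda$. For $F\subset\R^2$ write $F_n=nF\cap\Z^2$. Let $\phi\sim\P$ be the $N$-vectorial Dirichlet GFF on $\Lambda_n$, normalised as in \cite{KS}, so that each coordinate has variance $\log n+O(1)$ in the bulk. Fix $R>0$ and put
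\[
\Omega_V=\{|\phi(x)|\ge R\ \ \forall x\in V\},\qquad \Omega=\Omega_{D_n},\qquad \mu=\P[\,\cdot\mid\Omega],
\]
\[
m_n=2\log n-\frac{N+2}{4}\log\log n .
\]
It was shown in \cite{KS} that the unconditioned field has no hole at a given point of norm at most $(2-\varepsilon)\log n$. Our first result locates the threshold up to a constant.

\begin{theorem}[Range of the field]\label{thm:range}
There are $c,C>0$ such that for all large $n$, all $v\ge0$ and all $t\in\R^N$,
\begin{align*}
\P\big[\exists x\in\Lambda_n:\ |\phi(x)-t|<R\big]&\le Ce^{-cv}\quad\text{if }|t|\ge m_n+v,\\
\P\big[\forall x\in D_n:\ |\phi(x)-t|\ge R\big]&\le Ce^{-cv}\quad\text{if }|t|\le m_n-v.
\end{align*}
\end{theorem}

For $N=1$, $m_n$ is the height of the maximum \cite{BZ}. The coefficient $N+2$ is familiar from the multidimensional Fisher--KPP equation \cite{Gar} and from first passage times of branching random walks \cite{BlZ}.

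Let $\cpc_\Lambda(D)=\frac12\inf\{\|\nabla f\|_{L^2}^2: f\in H_0^1(\Lambda),\ f\ge1\text{ on }D\}$.

\begin{theorem}[Probability of the conditioning event]\label{thm:cost}
\[
\log\P[\Omega]=-\frac2\pi\cpc_\Lambda(D)\log^2n+\frac{N+10}{2\pi}\cpc_\Lambda(D)\,\log n\,\log\log n+O(\log n).
\]
\end{theorem}

Write $\la f,\alpha\ra=\sum_xf(x)\alpha(x)$. Let $\omega$ be the equilibrium probability measure of $D_n$ in $\Lambda_n$, which is supported on the inner boundary of $D_n$. Set
\[
X=\la\phi,\omega\ra,\qquad \theta=X/|X|.
\]
By rotation invariance, $\theta$ is uniform on the unit sphere under $\mu$.

\begin{theorem}[Entropic repulsion to constant order]\label{thm:rep}
Let $\K\subset D$ be compact and let $A_0>0$. There is $C$ such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] Every probability measure $\rho$ on $\K_n$ with $\rho\le A_0n^{-2}$ satisfies
\[
\E_\mu\big|\la\phi,\rho\ra-m_n\theta\big|^2\le C .
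\]
\item[(ii)] Uniformly in $x\in\K_n$, the law under $\mu$ of $(\phi(x)-m_n\theta)/\sqrt{\log n}$ converges to the standard normal law on $\R^N$, independently of $\theta$. In particular, $(|\phi(x)|-m_n)/\sqrt{\log n}$ is asymptotically standard normal.
\item[(iii)] With $\mu$-probability at least $1-1/n$, we have $\big||X|-(m_n-2\log\log n)\big|\le C$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Freezing of spins]\label{thm:freeze}
Let $\sigma(x)=\phi(x)/|\phi(x)|$.
\begin{enumerate}
\item[(i)] For compact $\K\subset D$, uniformly in $x,y\in\K_n$,
\[
\E_\mu[\sigma(x)\cdot\sigma(y)]=1-\frac{(N-1)\log(1+|x-y|)+o(\log n)}{4\log^2n}.
\]
\item[(ii)] For every $x\in D_n$,
\[
\E_\mu|\sigma(x)-\theta|^2\le\E_\mu\Big|\frac{\phi(x)}{\log n}-2\theta\Big|^2\le C\sqrt{\frac{\log\log n}{\log n}}.
\]
\end{enumerate}
\end{theorem}

Part (ii) shows that the repulsion and freezing theorems of \cite{KS,Pei} hold with no exceptional set, up to the boundary of $D_n$.

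Theorems \ref{thm:cost} and \ref{thm:rep} also hold for the hard wall $\{\phi\ge0\text{ on }D_n\}$, with $N=1$ and $\theta=1$ (Section \ref{sec:wall}). This identifies the coefficient left open in \cite{FLW}. By analogy with the tree, it is conjectured there that the lift of the field falls short of the height of the maximum by a diverging amount. By Theorem \ref{thm:rep}, this is true for the boundary average $X$ and false in the bulk.

We do not prove that $\phi-m_n\theta$ converges in law, and we do not identify the $O(\log n)$ term in Theorem \ref{thm:cost}. The rate in Theorem \ref{thm:freeze}(ii) is not claimed to be optimal. The massive field of \cite{KS} is not considered.

The proofs rest on three observations.
\begin{enumerate}
\item The force that lifts the field has order $\log n$ and acts on a curve. It is balanced by about $\log n$ boxes of side $n/\log n$ along $\partial D_n$. The height there is therefore $m_{n/\log n}$, which gives Theorem \ref{thm:cost}.
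\item In the bulk, a deficit $K$ in the height can be repaired at cost $O(K^2)$. In turn, a bound on the cost in one box gives a much smaller bound on the deficit in a slightly smaller box. Iterating leaves a bounded deficit.
\item The event $\Omega$ is invariant under site-dependent rotations. The resulting identity, of the kind used by Mermin and Wagner \cite{MW}, bounds the fluctuations orthogonal to $\theta$.
\end{enumerate}

\subsection*{Outline}
Section \ref{sec:setup} collects the standard tools. Section \ref{sec:range} studies the range of the unconditioned field, and Section \ref{sec:cost} proves Theorem \ref{thm:cost}. Section \ref{sec:rep} treats the height in the bulk. Section \ref{sec:freeze} treats the spins and the pointwise statements.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation and definitions}

Throughout, $n$ is large and
\[
T=\log n,\qquad b=\tfrac{N+2}4,\qquad m(r)=2\log r-b\log\log r,
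\]
so that $m_n=m(n)$. Constants $c,C$ may depend on $N,R,D,\K,A_0$. The variance of a vector means the variance of one coordinate.

Let $\En(f,g)=\frac1{2\pi}\sum_{\{x,y\}:x\sim y}(f(x)-f(y))(g(x)-g(y))$ and $\En(f)=\En(f,f)$. The scalar Dirichlet GFF on a finite set $V$ vanishes off $V$ and has density proportional to $e^{-\En(\eta)/2}$. Its covariance is $G_V$, and $G=G_{\Lambda_n}$. The $N$-vectorial field consists of $N$ independent copies. The domain Markov property reads
\[
\phi=h^V+\phi^V.
\]
Here $h^V$ agrees with $\phi$ off $V$ and is harmonic in $V$, while $\phi^V$ is a Dirichlet GFF on $V$, independent of $\F_{V^c}=\sigma(\phi(x):x\notin V)$.

A \emph{square} of radius $r$ is a set $Q=Q(x,r)=\{y\in\Z^2:|y-x|_\infty<r\}$. We write $aQ=Q(x,ar)$, $\partial Q$ for the outer boundary, and $\avg_Q$ for the uniform average. We use the following standard estimates; see \cite[Chapters 4, 6 and 8]{LL}.

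\begin{enumerate}
\item[(G1)] Let $Q$ have radius $r$, and let $x,y$ be at distance at least $cr$ from $Q^c$. Then $G_Q(x,y)=\log\frac r{1+|x-y|}+O(1)$ and $G_Q(x,y)\ge c'$. The first and mixed second differences of $G_Q$ are $O((1+|x-y|)^{-1})$ and $O((1+|x-y|)^{-2})$. For every $x\in Q$, $G_Q(x,x)=\log\dist(x,Q^c)+O(1)$. In any domain, $\Var(\eta(x)-\eta(y))\le C\log(2+|x-y|)$.
\item[(G2)] The exit distribution of a square, from a point at distance $d$ from its complement, is at most $C/d$ at each site. Averaging the exit distributions of concentric squares gives a \emph{mean-value measure} on $Q(x,s)$, bounded by $Cs^{-2}$. Hence a non-negative subharmonic function satisfies $f(x)\le C\avg_{Q(x,s)}f$. A harmonic function satisfies $|\nabla f(x)|\le Cs^{-1}\max_{Q(x,s)}|f|$.
\item[(G3)] Let $Q,\tilde Q$ be squares in the bulk of $\Lambda_n$, with radii of order $r$ and at distance $O(r)$. For $y\in\frac34Q$ and $\tilde y\in\frac34\tilde Q$, (G1) gives $\Var h^Q(y)\le\log(n/r)+C$ and $\Var(h^Q(y)-h^{\tilde Q}(\tilde y))\le C$.
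\end{enumerate}

Let $u$ equal $1$ on $D_n$, vanish off $\Lambda_n$, and be harmonic elsewhere. Put $\kappa=\En(u)$. The measure $\omega$ is defined by $\En(u,f)=\kappa\la f,\omega\ra$ for all $f$ vanishing off $\Lambda_n$, that is, $u=\kappa G\omega$. We have
\begin{equation}\label{eq:eq}
\kappa=\tfrac1\pi\cpc_\Lambda(D)+O(1/n),\qquad \omega(Q(x,r))\le Cr/n\quad(r\ge1).
\end{equation}
For the first estimate, average a continuum competitor over lattice cells, or interpolate a lattice competitor piecewise linearly. Neither operation increases the energy. Each moves the boundaries by $O(1/n)$, which changes the capacity by $O(1/n)$. For the second, every site of $\supp\omega$ is within $O(1)$ of a disc of radius $cn$ contained in $nD$. Its escape probability is therefore $O(1/n)$.

As in \cite{FLW}, we decompose
\[
\phi=Xu+\psi .
\]
Under $\P$, the vector $X$ has variance $1/\kappa$ and is independent of $\psi$. On $D_n$ we have $\phi=X+\psi$, and $\psi$ has covariance $G-1/\kappa$.

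For $x,a\in\R^N$ with $x\neq0$, we shall use
\begin{equation}\label{eq:curv}
0\le|x+a|-\frac x{|x|}\cdot(x+a)\le\frac{4|a|^2}{|x|}.
\end{equation}
To check this, treat $|a|\le|x|/2$ and $|a|>|x|/2$ separately.

\subsection{Gaussian and correlation inequalities}

Let $\zeta$ be a centred Gaussian vector in a Euclidean space, with covariance operator of norm $a$. For $0\le2\lambda a\le1-\delta$ and $s\ge0$, diagonalisation gives
\begin{equation}\label{eq:quad}
\E e^{\lambda|\zeta|^2}\le e^{\lambda\E|\zeta|^2/\delta},\qquad \P\big[|\zeta|^2>s\,\E|\zeta|^2\big]\le2e^{-s/4}.
\end{equation}
If $\eta$ is a Dirichlet GFF and $\mathcal C$ is a symmetric set, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{eq:CM}
\P[\eta-F\in\mathcal C]\ge e^{-\En(F)/2}\,\P[\eta\in\mathcal C].
\end{equation}
We also use Royen's Gaussian correlation inequality \cite{Roy}: symmetric convex sets are positively correlated under any centred Gaussian measure.

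The next lemma is known; see \cite{KS} for (a) and \cite{Eis} for results of type (b).

\begin{lemma}\label{lem:FKG}
Let $\eta$ be a scalar GFF on a finite set, with given boundary values.
\begin{enumerate}
\item[(a)] Condition each $\eta(x)$ to lie in a given finite union of intervals. The resulting law satisfies the FKG inequality and is stochastically increasing in the boundary values.
\item[(b)] If the boundary values are non-negative, increasing functions of $(|\eta(x)|)_x$ are positively correlated. The same holds jointly for independent fields of this kind.
\item[(c)] If the boundary values vanish and the sets in (a) are symmetric, the conditioned law satisfies $\E[\eta(y)\mid\eta(w)=r]\ge0$ for $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the FKG lattice condition, which single-site factors do not affect. Given $|\eta|=(r_x)$, the signs form an Ising model with couplings $r_xr_y/2\pi$. In (b) its external field is non-negative. The density of $|\eta|$ is a product of single-site factors and the partition function $Z(r)$ of this model. By the two Griffiths inequalities \cite[Chapter 3]{FV}, $\partial_{r_x}\partial_{r_y}\log Z\ge0$ for $x\neq y$. This is the lattice condition, so (b) follows. Part (c) is the first Griffiths inequality.
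\end{proof}

\subsection{A ballot estimate}

Fix $A=N+12$ and put $f_\tau(s)=A\log(1+s\wedge(\tau-s))$. Estimates of the following kind go back to Bramson \cite{Bra}. The proof by Bessel processes is in the spirit of \cite{Rob}.

\begin{lemma}\label{lem:ballot}
Let $\beta$ be a Brownian bridge from $0$ to $0$ on $[0,\tau]$, with $\tau\ge1$. Let $L$ be affine, with $L(0)=a>0$ and $L(\tau)=a'>0$. Then
\[
\P[\beta\le L+f_\tau]\le Caa'/\tau,\qquad \P[\beta\le1-f_\tau]\ge c/\tau.
\]
\end{lemma}

\begin{proof}
We have $\P[\beta\le L]=1-e^{-2aa'/\tau}$. Let $\varpi=-f_\tau''$, a positive measure on $(0,\tau)$. By the Cameron--Martin formula,
\[
\P[\beta\le L\pm f_\tau]=\E\big[\mathbf 1_{\beta\le L}\,e^{\mp\int\beta\,d\varpi-\frac12\int (f_\tau')^2}\big],
\]
and $\int(f_\tau')^2\le C$. Given $\beta\le L$, the process $L-\beta$ is a three-dimensional Bessel bridge. It is thus the norm of a three-dimensional Brownian bridge between points of norms $a$ and $a'$. So we may couple it with a three-dimensional bridge $\tilde\beta$ from $0$ to $0$ such that $-\beta\le|\tilde\beta|$. Since $\int\sqrt{s\wedge(\tau-s)}\,d\varpi\le C$, the variable $\int|\tilde\beta|\,d\varpi$ has bounded exponential moments. Both claims follow.
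\end{proof}

\section{Range of the planar vector-valued Gaussian free field}\label{sec:range}

We need versions of Theorem \ref{thm:range} that tolerate boundary conditions. The first bounds the probability of hitting the ball.

\begin{proposition}\label{prop:miss}
Let $r$ be large, and let $\eta$ be a scalar Dirichlet GFF on a subset $V$ of a square of radius $r$. Let $\xi$ be an independent $(N-1)$-vectorial Dirichlet GFF on a finite set $V'$. Let $t$ be $\R^{N-1}$-valued and harmonic in $V'$, with $|t|\le r^{1/2}$. Assume that $O(r^{7/4})$ sites of $V\cap V'$ are within distance $r^{3/4}$ of the complement of $V'$. Put $S=\{x\in V\cap V':|\xi(x)+t(x)|<R\}$, so that $S=V\cap V'$ if $N=1$. Then for $v\ge0$,
\[
\P\big[\max_S|\eta|\ge m(r)+v\big]\le Ce^{-v/2}.
\]
\end{proposition}

The second bounds the probability of avoiding the ball. Its centre may depend on the site in an arbitrary way.

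\begin{proposition}\label{prop:hit}
Let $r$ be a large power of $2$, and let $\eta$ be an $N$-vectorial Dirichlet GFF on a square $Q$ of radius $r$. For every function $t:Q\to\R^N$,
\[
\P\big[|\eta-t|\ge R\text{ on }Q\big]\le C\exp\Big(-c\avg_Q\,(m(r)-|t|)_+\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:range} assuming the two propositions]
For the first bound, rotate $t$ onto the first axis and apply Proposition \ref{prop:miss} with $V=V'=\Lambda_n$. For the second, take a square $Q\subset D_n$ whose radius is a power of $2$ of order $n$. Apply Proposition \ref{prop:hit} to $\phi^Q$ and $t-h^Q$. By (G1) we have $\E\avg_Q|h^Q|^2\le C$, so $\avg_Q|h^Q|$ has Gaussian tails by \eqref{eq:quad}.
\end{proof}

\subsection{Upper bound on the hitting probability}

\begin{proof}[Proof of Proposition \ref{prop:miss}]
We may assume $v\ge1$ and, by symmetry, replace $|\eta|$ by $\eta$. A union bound shows that the $O(r^{7/4})$ exceptional sites contribute at most $Cr^{-1/5}e^{-v}$. We remove them from $S$.

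\emph{Step 1: the set $S$ is sparse.} We claim that every box $q$ of side $2^j$ satisfies
\begin{equation}\label{eq:sparse}
\P[S\cap q\ne\emptyset]\le C\big((1+j)^2/\log r\big)^{(N-1)/2}.
\end{equation}
This is trivial unless $2^j\le r^{1/10}$ and $q$ is at distance at least $r^{3/4}/2$ from the complement of $V'$. In that case $t$ oscillates by at most $1$ on $q$, by (G2). Let $Y$ be the average of $\xi$ against the equilibrium measure of $q$ in $V'$. Then $(\xi(x)-Y)_{x\in q}$ is independent of $Y$. By (G1), $\Var Y\ge\frac12\log r$ and $\Var(\xi(x)-Y)\le C(1+j)$. Hence $\E\max_q|\xi-Y|^{N-1}\le C(1+j)^{N-1}$. If $S$ meets $q$, then $Y$ lies in a ball with deterministic centre and radius $R+1+\max_q|\xi-Y|$. This proves \eqref{eq:sparse}.

\emph{Step 2: comparison with a tree, as in \cite{BZ}.} Place $V$ in a box of side $2^K\in[2r,4r)$ and partition this box dyadically. To each sub-box of side $2^j$, $1\le j<K$, attach an independent Brownian path of duration $\log2$. To each site attach one of duration $C_1$. Concatenation gives each site $x$ a Brownian motion $W^x$ of duration $\tau=\log r+O(1)$. For $x\ne y$, the covariance of $W^x_\tau$ and $W^y_\tau$ is at most $\log(r/|x-y|)+C$.

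We add three independent centred Gaussian fields to $\eta$. The first turns it into the GFF on the square of radius $2r$. The second is a constant field of large bounded variance. The third is independent across sites and brings all variances to $\tau$, which is possible if $C_1$ is large. The sum has larger covariances than $(W^x_\tau)$. At the maximiser of $\eta$ on $S$, the added field is non-negative with probability $\frac12$. Slepian's lemma, applied given $S$, therefore yields
\[
\P[\max_S\eta\ge m(r)+v]\le2\,\P[\max_{x\in S}W^x_\tau\ge m(r)+v].
\]

\emph{Step 3: first crossing.} Put $\lambda=m(r)/\tau$. Then $\lambda\ge1$ and $\lambda^2s/2=2s-2bs\log\tau/\tau+O(1)$ on $[0,\tau]$. On the last event, some $W^x$ with $x\in S$ crosses the curve $\lambda s+v+f_\tau(s)$. The first crossing occurs on the path attached to a box $q$ that meets $S$.

Fix $j$, and let $I$ be the time interval of the boxes of side $2^j$, with left endpoint $s$. There are at most $Ce^{2s}$ such boxes, and $\tau-s=j\log2+O(1)$. Let $\varsigma$ be the first time at which a standard Brownian motion hits $v+f_\tau$. By Girsanov's theorem and the independence of $S$, level $j$ contributes at most
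\begin{equation}\label{eq:level}
Ce^{-v-f_\tau(s)}\,\tau^{2bs/\tau}\,\P[\varsigma\in I]\,\max_q\P[S\cap q\ne\emptyset].
\end{equation}
If $s\le\tau/2$, then $\tau^{s/\tau}\le1+s$, so \eqref{eq:level} is at most $Ce^{-v}(1+s)^{2b-A}$.

If $s>\tau/2$, put $a=v+f_\tau(s)$ and note that $v+f_\tau\le a+f_s$ on $[0,s]$. Condition on the position $a-z$ at time $s$. Lemma \ref{lem:ballot} gives
\[
\P[\varsigma\in I]\le C\int_0^\infty s^{-1/2}\,\frac{az}{s}\,e^{-cz^2}\,dz\le Ca\tau^{-3/2}.
\]
Since $2b=\frac32+\frac{N-1}2$, the powers of $\tau$ cancel by \eqref{eq:sparse}. Thus \eqref{eq:level} is at most $Cve^{-v}(1+j)^{N-A}$. Summing over the levels completes the proof.
\end{proof}

\subsection{Lower bound on the hitting probability}

For a square $Q$ of radius $r=2^K$, removing its two central lines leaves four squares of radius $r/2$. Repeating this $k$ times gives the \emph{level-$k$ squares}. Let $\mathcal G_k$ be generated by the field outside these squares. Let $d_k(y)$ be the maximum of $1$ and the distance from $y$ to the complement of their union. By (G1), the conditional variance of $\eta(y)$ given $\mathcal G_k$ is $\log d_k(y)+O(1)$.

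\begin{lemma}\label{lem:second}
In the setting of Proposition \ref{prop:hit}, let $p\in[(\log r)^{-3},1]$. Suppose that $|t|\le m(r)$ on at least $p|Q|$ sites. Then $\P[\exists y\in Q:|\eta(y)-t(y)|<R]\ge cp^{C}$.
\end{lemma}

\begin{proof}
Put $k_*=1+k\wedge(K-k)$. Let $\Gamma$ be the set of sites $y$ with $|t(y)|\le m(r)$ and
\[
d_k(y)\ge c_0p\,2^{K-k}/k_*^2\qquad\text{for all }0\le k\le K.
\]
For small $c_0$ we have $|\Gamma|\ge p|Q|/2$.

Fix $y\in\Gamma$. The martingale $(\E[\eta(y)\mid\mathcal G_k])_k$ has independent Gaussian increments. We interpolate it by Brownian bridges, taken independently for each $y$. This gives an $N$-dimensional Brownian motion $W=W^y$ on $[0,\tau]$ with $W_\tau=\eta(y)$. Level $k$ corresponds to the time $s_k=\log(d_0(y)/d_k(y))+O(1)$. The definition of $\Gamma$ gives
\begin{equation}\label{eq:times}
e^{s_k}\le C2^kk_*^2/p,\qquad 1+s_k\wedge(\tau-s_k)\ge cpk_*,\qquad m(r)\le2\tau-b\log\tau+C\log(2/p).
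\end{equation}
Write $t(y)=\lambda\tau e$, with $\lambda\ge0$ and $|e|=1$. Then $\lambda\le3$. Let $A_y$ be the event that $|W_\tau-t(y)|<R$ and that, for all $s\in[0,\tau]$,
\[
e\cdot\Big(W_s-\frac s\tau W_\tau\Big)\le\begin{cases}1-f_\tau(s)&\text{if }\lambda\ge1,\\ 1+s&\text{if }\lambda<1.\end{cases}
\]
We claim that for all $s\in[0,\tau]$,
\begin{equation}\label{eq:ratio}
\frac{\P[A_y\mid W_{[0,s]}]}{\P[A_y]}\le Cp^{-C}e^{2s}\big(1+s\wedge(\tau-s)\big)^{-6}.
\end{equation}
Put $z=\lambda s-e\cdot W_s$ and $\bar s=1+\tau-s$. Tilting by the drift $\lambda e$ shows that
\begin{equation}\label{eq:tilt}
\P\big[|W_\tau-t(y)|<R\ \big|\ W_s\big]\le C\bar s^{-N/2}e^{-\lambda^2(\tau-s)/2-\lambda z}.
\end{equation}

Suppose $\lambda<1$. Then $\P[A_y]\ge c\tau^{-N/2}e^{-\lambda^2\tau/2}$, and $A_y$ forces $z\ge-s-C$. The ratio is thus at most $C(1+s)^{N/2}e^{3s/2}$, which implies \eqref{eq:ratio}.

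Suppose $\lambda\ge1$. Lemma \ref{lem:ballot} gives $\P[A_y]\ge c\tau^{-2b}e^{-\lambda^2\tau/2}$, and $A_y$ forces $z\ge f_\tau(s)-C$. Given $W_s$ and $W_\tau$, the barrier on $[s,\tau]$ is respected with probability at most $C(1+|z|)/\bar s$. Together with \eqref{eq:tilt}, this bounds the ratio by
\[
C(\tau/\bar s)^{2b}\,e^{\lambda^2s/2}\,e^{-f_\tau(s)/2}.
\]
By \eqref{eq:times}, $e^{\lambda^2s/2}\le Cp^{-C}e^{2s}\tau^{-2bs/\tau}$. Since $\tau^{1-s/\tau}\le\bar s$, \eqref{eq:ratio} follows.

Now let $x\ne y$ in $\Gamma$, and let $k$ be the first level at which they do not lie in a common square. For given $x$ and $k$ there are at most $C4^{-k}|Q|$ such sites $y$. By the Markov property, the increments of $W^y$ after time $s_k$ are independent of $(W^x,W^y_{[0,s_k]})$. So \eqref{eq:times} and \eqref{eq:ratio} give
\[
\P[A_x\cap A_y]\le Cp^{-C}4^kk_*^{-2}\,\P[A_x]\,\P[A_y].
\]
For $x=y$ the same bound holds with $k=K$, by taking $s=\tau$. Thus $Z=\sum_{y\in\Gamma}\mathbf 1_{A_y}/\P[A_y]$ satisfies $\E Z\ge p|Q|/2$ and $\E Z^2\le Cp^{-C}|Q|^2$. The Cauchy--Schwarz inequality concludes the proof.
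\end{proof}

We amplify this bound by subdivision, as Ding \cite{Ding} did for the scalar maximum.

\begin{proof}[Proof of Proposition \ref{prop:hit}]
Let $v=\avg_Q(m(r)-|t|)_+$, which we may assume to be large. There is $w\in[v/2,m(r)]$ such that $|t|\le m(r)-w$ on a proportion at least $p=w^{-2}$ of $Q$. Indeed, otherwise $v\le v/2+\int_{v/2}^\infty w^{-2}dw<v$.

Choose $k$ with $2^k\in[w^{C_2},2w^{C_2})$, where $C_2$ is a large constant, and let $h=\E[\eta\mid\mathcal G_k]$. Among the sites just found, keep those with $d_k\ge c_0pr2^{-k}$. They form a set $\Gamma$ of density at least $p/2$, on which $\Var h\le C\log w$. By \eqref{eq:quad}, $\avg_\Gamma|h|^2\le w^2/8$ except with probability $2e^{-cw^2/\log w}$.

On this event, $|t-h|\le m(r)-w/2\le m(r2^{-k})$ on at least half of $\Gamma$. So at least $cp4^k$ level-$k$ squares contain a proportion $p/8$ of such sites. Given $\mathcal G_k$, the fields in these squares are independent. By Lemma \ref{lem:second}, all of them miss their targets with probability at most $\exp(-cp^{C+1}4^k)$. This is at most $e^{-w}$ if $C_2$ is large.
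\end{proof}

\section{Probability of the conditioning event}\label{sec:cost}

Let $L_0$ be a large constant, fixed below. Let $\ell$ be the power of $2$ such that $L=n/\ell\in[L_0T,2L_0T)$. In this section,
\[
m=m(\ell)=m_n-2\log T+O(1).
\]

\begin{proposition}\label{prop:global}
We have $\log\P[\Omega]=-\kappa m^2/2+O(T)$. Moreover, there is $C$ such that $\mu[\,||X|-m|>C\,]\le e^{-T}$ and
\begin{equation}\label{eq:transfer}
\mu[E]\le e^{-T}+e^{CT}\,\P[E]\qquad\text{for all }E\in\sigma(\psi).
\end{equation}
\end{proposition}

Theorem \ref{thm:rep}(iii) is contained in this statement. Theorem \ref{thm:cost} follows from \eqref{eq:eq} and the expansion $m^2=4T^2-(N+10)T\log T+O(T)$.

We record two further consequences. Call an event \emph{rare} if its $\mu$-probability is $O(e^{-cT})$. By \eqref{eq:transfer}, if $Y$ is linear in $\psi$, then
\begin{equation}\label{eq:lin}
|Y|\le C\sqrt{T\,\Var_\P Y}\quad\text{outside a rare event.}
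\end{equation}
Also, $\P[\Omega]\ge e^{-CT^2}$. So under $\mu$, every moment of a linear functional of $\P$-variance $O(T)$ is polynomially bounded in $T$. Rare events therefore contribute $o(1)$ to all the moments computed below, and we discard them without further comment.

\subsection{Lower bound}

Let $d(x)=\dist(x,D_n^c)$ and take a Whitney cover of $D_n$, truncated at scale $\ell$. This is a family of squares $Q_a=Q(x_a,r_a)$ of bounded overlap, with $x_a\in D_n$ and $r_a=c_0(\ell+d(x_a))$ for a small $c_0$, such that the squares $\frac12Q_a$ cover $D_n$. Since $\partial D$ is smooth, $O(T2^{-j})$ of them have radius of order $2^j\ell$. In particular there are $O(T)$ squares in all.

Decompose the first coordinate as $\phi^1=h_a+\eta_a$ in $Q_a$, by the Markov property. We first show that for some constant $C_3$,
\begin{equation}\label{eq:flat}
\P[\mathcal C_0]\ge e^{-CT},\qquad\text{where }\mathcal C_0=\{|h_a|\le C_3\text{ on }\tfrac12Q_a\text{ for all }a\}.
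\end{equation}
Put $Y_a=h_a(x_a)$. Each square of radius at most $c_1n$ has a parent $a'$ within distance $Cr_a$, with $2r_a\le r_{a'}\le Cr_a$. For the other squares put $Y_{a'}=0$. By (G3), $\Var(Y_a-Y_{a'})\le C$. So the event $\{|Y_a-Y_{a'}|\le(\ell/r_a)^{1/2}\}$ has probability at least $c(\ell/r_a)^{1/2}$. By (G2) and (G3), the event $\{|h_a-Y_a|\le C\text{ on }\frac12Q_a\}$ has probability at least $\frac12$. Summing along chains of parents shows that these events together imply $\mathcal C_0$. They are symmetric and convex, so Royen's inequality gives $-\log\P[\mathcal C_0]\le C\sum_j(1+j)T2^{-j}$. This is \eqref{eq:flat}.

Now condition on $\phi^\perp=(\phi^2,\dots,\phi^N)$ and let $S=\{x\in D_n:|\phi^\perp(x)|<R\}$. Let $v_a$ be the least $v\ge0$ for which
\[
\mathcal C_a=\{|\eta_a|\le m(r_a)+v\text{ on }S\cap\tfrac12Q_a\}
\]
has conditional probability at least $\frac12$. Proposition \ref{prop:miss} and Markov's inequality give $\E v_a^2\le C$. Take functions $\chi_a\ge0$, equal to $1$ on $\frac12Q_a$ and to $0$ off $Q_a$, with $\chi_a\le1$ and $\En(\chi_a)\le C$. Put
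\[
F=mu+F_1,\qquad F_1=2\log(1+d/\ell)+\sum_a(v_a+C_4)\chi_a .
\]
If $C_4$ is large, then $F\ge m(r_a)+v_a+C_3+R$ on $D_n\cap\frac12Q_a$. Hence $\mathcal C_0\cap\bigcap_a\mathcal C_a$ is contained in the symmetric set $\mathcal C=\{|\phi^1|\le F-R\text{ on }S\}$. By Royen's inequality, $\P[\mathcal C\mid\phi^\perp]\ge e^{-CT}$.

If $\phi^1-F\in\mathcal C$, then $\phi^1\ge R$ on $S$, so $\Omega$ occurs. It remains to estimate $\En(F)$. We have $\En(\log(1+d/\ell))\le Cn/\ell$, and $\omega(Q_a)\le C/T$ by \eqref{eq:eq}. Therefore
\[
\En(F)=\kappa m^2+2\kappa m\la F_1,\omega\ra+\En(F_1)\le\kappa m^2+CT+C\sum_av_a^2 .
\]
We apply \eqref{eq:CM}, and then Jensen's inequality in $\phi^\perp$, to obtain
\begin{equation}\label{eq:lower}
\P[\Omega]\ge e^{-\kappa m^2/2-CT}.
\end{equation}

\subsection{Upper bound}

Boxes in a layer along the boundary are also used in \cite{FLW}. Here we need their exact contribution.

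Consider the squares of radius $\ell$ centred on $3\ell\Z^2$ that are contained in $D_n\setminus\supp\omega$. Assign each site of $\supp\omega$ to a nearest such square, which is at distance $O(\ell)$. Keep only the $O(L)$ squares that receive a site. Spread the $\omega$-mass assigned to $Q$ uniformly over $\frac12Q$, and call the resulting probability measure $\nu$. Then $\nu(Q)\le C/L$.

We can write $\nu-\omega=\sum_Q\pi_Q$. Each $\pi_Q$ has total mass zero, is supported within $O(\ell)$ of $Q$, and satisfies $|\pi_Q|(Q(x,s))\le Cs/n$ for $s\ge1$. By (G1), for $x\in D_n$,
\[
|G\pi_Q(x)|\le\frac{C}{L\,(1+\dist(x,Q)/\ell)},\qquad |\la G\pi_Q,\pi_{\tilde Q}\ra|\le\frac C{L^2(1+\dist(Q,\tilde Q)/\ell)^2}.
\]
Only $O(2^k)$ of the squares lie within distance $2^k\ell$ of a given point. Summing gives
\begin{equation}\label{eq:nu}
\max_{D_n}|G\nu-1/\kappa|=o(1),\qquad \Var\la\phi,\nu-\omega\ra\le C/L .
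\end{equation}

Let $\F$ be generated by the field outside the squares. Then $X$ is $\F$-measurable. On the squares, $h=\E[\phi\mid\F]$ equals $X+\bar h$, where $\bar h=\E[\psi\mid\F]$ is independent of $X$. Proposition \ref{prop:hit} gives
\[
\P[\Omega\mid\F]\le C^L\exp\big(-cL\la(m-|h|)_+,\nu\ra\big),
\]
with $c$ independent of $L_0$. Note that $m^2-|h|^2\le2m(m-|h|)_+$. We fix $L_0$ so large that $cL\ge2m\kappa$. Then for every $\lambda\in[0,\kappa]$,
\begin{equation}\label{eq:chernoff}
\P[\Omega\mid\F]\le\exp\Big(CT-\lambda\big(m^2-|X|^2\big)+2\lambda X\cdot\la\bar h,\nu\ra+\lambda\la|\bar h|^2,\nu\ra\Big).
\end{equation}

The variable $\la\bar h,\nu\ra=\E[\la\phi,\nu-\omega\ra\mid\F]$ has variance $O(1/T)$ by \eqref{eq:nu}. By (G3), $\E\la|\bar h|^2,\nu\ra\le C\log T$.

Next we bound the covariance operator of $\bar h$ on $L^2(\nu)$. It is dominated by that of $\psi$, which has kernel $G-1/\kappa$. Let $g_0=\min_{D_n\times D_n}G$, so that $c\le g_0\le1/\kappa$. As a quadratic form, $G-1/\kappa\le G-g_0$. The latter kernel is non-negative, with row sums $1/\kappa-g_0+o(1)$ by \eqref{eq:nu}. So the operator norm is at most $(1-c)/\kappa$.

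Take $\lambda=(1+\delta)\kappa/2$ with $\delta>0$ small. We integrate \eqref{eq:chernoff} over $\bar h$, using H\"older's inequality with exponent $1+\delta$ for the quadratic term, and then \eqref{eq:quad}. On $\{|X|\le m\}$ this gives
\[
\P[\Omega\mid X]\le\exp\big(CT-\tfrac12(1+\delta)\kappa(m^2-|X|^2)\big).
\]
Integrating against the Gaussian law of $X$, we find for $v\ge0$ that
\begin{align*}
\P[\Omega,\ |X|\le m-v]&\le\exp\big(-\tfrac12\kappa m^2+CT-\tfrac12\delta\kappa mv\big),\\
\P[|X|\ge m+v]&\le\exp\big(-\tfrac12\kappa m^2+CT-\tfrac12\kappa mv\big).
\end{align*}
Taking $v=0$ gives the upper bound on $\P[\Omega]$. Taking $v$ a large constant and using \eqref{eq:lower} gives the concentration of $|X|$. Finally, $\P[|X|\ge m-C]\le e^{C'T}\P[\Omega]$ by \eqref{eq:lower}, and $X$ is independent of $\psi$. This proves \eqref{eq:transfer} and completes the proof of Proposition \ref{prop:global}. \qed

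\section{Entropic repulsion of the norm}\label{sec:rep}

Theorem \ref{thm:rep}(i) has three ingredients. The first is a lower bound on the height, together with a local comparison to the free field.

\begin{proposition}\label{prop:low}
For every $x_0\in D$ there are concentric squares $B\subset U\subset D_n$, centred within $O(1)$ of $nx_0$ and with radii of order $n$, such that the following hold. The constants may depend on $x_0$.
\begin{enumerate}
\item[(a)] For $0\le v\le T$, $\ \mu[\min_B\theta\cdot h^U<m_n-v]\le Ce^{-v^7}+Ce^{-T}$.
\item[(b)] For $E\in\sigma(\phi^U)$, $\ \mu[E]\le C\,\P[E]^{1/2}+Ce^{-T}$.
\end{enumerate}
\end{proposition}

The other two concern a measure $\rho$ as in Theorem \ref{thm:rep}(i).

\begin{proposition}\label{prop:up}
For $v\ge0$, $\ \mu[\,|\la\phi,\rho\ra|>m_n+v\,]\le Ce^{-cv}+Ce^{-cT}$.
\end{proposition}

\begin{proposition}\label{prop:perp}
The component of $\la\phi,\rho\ra$ orthogonal to $\theta$ has bounded second moment under $\mu$.
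\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rep}(i) assuming the three propositions]
Cover $\K_n$ by boundedly many of the squares $B$, and split $\rho$ accordingly. On each piece write $\phi=h^U+\phi^U$. The contribution of $\phi^U$ has bounded $\P$-variance. Parts (a) and (b) of Proposition \ref{prop:low} thus bound the second moment of $(m_n-\theta\cdot\la\phi,\rho\ra)_+$. Proposition \ref{prop:up} bounds that of $(\theta\cdot\la\phi,\rho\ra-m_n)_+$. Proposition \ref{prop:perp} handles the remaining directions.
\end{proof}

We prove the first two propositions here, and the third in Section \ref{sec:freeze}.

\subsection{The cost of a deficit}

\begin{lemma}\label{lem:compare}
Let $B\subset U$ be concentric squares with $U\cup\partial U\subset D_n\setminus\supp\omega$ and $\dist(B,U^c)\ge\gamma n\ge2$. For $K\ge1$ define
\[
\mathcal H_0=\{\theta\cdot\phi\ge0\text{ on }\partial U,\ \ \theta\cdot h^U\ge m_n-K\text{ on }B\},\qquad \mathcal H=\mathcal H_0\cap\{\max|\phi|\le T^3\}.
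\]
If an event $E$ satisfies $\P[E\cap\Omega_B\mid\F_{B^c}]\le p$ almost surely, then $\mu[E\cap\mathcal H]\le p\,e^{CK^2/\gamma}$.
\end{lemma}

\begin{proof}
Both $\theta$ and $\mathcal H_0$ are $\F_{U^c}$-measurable. Let $\phi^\perp$ be the component of $\phi$ orthogonal to $\theta$, and put
\[
\Omega'=\mathcal H_0\cap\Omega_{D_n\setminus B}\cap\{|\phi^\perp|\le T^3\text{ on }\partial B\}\in\F_{B^c}.
\]
Then $\P[E\cap\mathcal H\cap\Omega]\le p\,\P[\Omega']$ and $\Omega'\cap\Omega_B\subset\Omega$. It therefore suffices to prove that
\begin{equation}\label{eq:repair}
\P[\Omega'\cap\Omega_B]\ge e^{-CK^2/\gamma}\,\P[\Omega'].
\end{equation}

Condition on $\F_{U^c}$, assume that $\mathcal H_0$ holds, and choose coordinates in which $\theta$ is the first basis vector. Condition also on $\phi^\perp$, and write $\P_*$ for the resulting law. Under $\P_*$, the field $\phi^1=\theta\cdot h^U+\eta$ is a GFF in $U$ with non-negative boundary values. The events $\Omega'$ and $\Omega_B$ are increasing in $|\phi^1|$. By Lemma \ref{lem:FKG}(b),
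\[
\P_*[\Omega'\cap\Omega_B]\ge\P_*[\Omega']\,\P_*[\Omega_B].
\]

Let $S=\{x\in B:|\phi^\perp(x)|<R\}$ and $\mathcal C=\{|\eta|\le m_n+v_0\text{ on }S\}$. Take $\chi$ equal to $1$ on $B$ and to $0$ off $U$, with $\En(\chi)\le C/\gamma$. If $\eta-(K+v_0+R)\chi\in\mathcal C$, then $\phi^1\ge R$ on $S$. Hence \eqref{eq:CM} gives
\[
\P_*[\Omega_B]\ge e^{-C(K+v_0+R)^2/\gamma}\,\P_*[\mathcal C].
\]

We now integrate over $\phi^\perp$ inside $B$. The factor $\P_*[\Omega']$ does not depend on these values, and it vanishes unless $|\phi^\perp|\le T^3$ on $\partial B$. In that case Proposition \ref{prop:miss} applies with $V=U$, $V'=B$ and $r=n$. It shows that $\P_*[\mathcal C]$ has mean at least $\frac12$ if $v_0$ is a large constant. This proves \eqref{eq:repair}.
\end{proof}

\subsection{Lower bound on the height}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $v_1$ be a large constant and let $v\in[v_1,T]$.

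\emph{Step 1: the scales.} Fix a small $\varepsilon>0$ and a large integer $M_*$. Consider the squares with a common centre near $nx_0$ given by
\[
B_j:\ \text{radius }\lfloor(2-2^{-j})\varepsilon n\rfloor,\qquad
U_{j,i}:\ \text{radius }\Big\lfloor\Big(2-2^{-j}+2^{-j}\big(\tfrac18+\tfrac i{4M_*}\big)\Big)\varepsilon n\Big\rfloor,
\]
for $1\le i\le M_*$. The curves $\partial U_{j,i}$ are at distance at least $c2^{-j}n$ from each other, from $B_j$ and from $B_{j+1}^c$. We shall take $B=B_0$ and $U=U_{0,1}$. Define the bad events
\[
\mathcal B_j=\bigcup_{i\le M_*}\Big\{\min_{B_j}\theta\cdot h^{U_{j,i}}<m_n-v8^j\Big\}.
\]
Let $\ell_j$ be the power of $2$ such that $M_j=n/\ell_j\in[(v2^j)^7,2(v2^j)^7)$. Let $j_*$ be the first $j\ge1$ with $M_j\ge T^3$. Only $j\le j_*$ will be used, so $2^j\le T$ and $M_j\le CT^7$.

For each $j$ and $i$, partition $\partial U_{j,i}$ into $O(M_j)$ arcs $I_a$. We do this so that $I_a\subset\frac12Q_a$ for squares $Q_a\subset B_{j+1}$ of radius $\ell_j$. We also require that the $Q_a$ fall into boundedly many classes, with the squares in a class disjoint and non-adjacent.

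\emph{Step 2: a global event.} Let $\mathcal A$ be the event that $|X|\ge1.9T$, that $\max|\phi|\le T^3$, and that for all $j\le j_*$:
\begin{itemize}
\item for some $i$, we have $|\psi|<1.9T$ on $\partial U_{j,i}$;
\item for every $i$, we have $\sum_a\avg_{\frac34Q_a}|h^{Q_a}-X|^2\le C_5TM_j\log M_j$.
\end{itemize}
We claim that $\mu[\mathcal A^c]\le Ce^{-T}$ if $M_*$ and $C_5$ are large. The first two conditions follow from Proposition \ref{prop:global} and a union bound. The two listed conditions depend only on $\psi$, so we can use \eqref{eq:transfer}.

For sites $y_i\in\partial U_{j,i}$, the covariance matrix of $(\psi(y_i))_{i\le M_*}$ has norm at most $T+O(\log T)$. By \eqref{eq:quad}, all $|\psi(y_i)|$ are at least $1.9T$ with $\P$-probability $O(n^{-1.7M_*})$. There are $O(n^{M_*})$ choices of the sites. For the second condition, the sum has $\P$-mean $O(M_j\log M_j)$ by (G3). By \eqref{eq:quad}, the condition fails with $\P$-probability at most $2e^{-cC_5T}$. The claim follows.

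\emph{Step 3: a deficit is unlikely for the free field.} We construct an event $E_j$ such that
\begin{equation}\label{eq:Ej}
\mathcal A\cap\mathcal B_j\subset E_j,\qquad \P[E_j\cap\Omega_{B_{j+1}}\mid\F_{B_{j+1}^c}]\le Ce^{-2M_j}.
\end{equation}
Fix $i$. Let $H(z,\cdot)$ be the exit distribution of $U_{j,i}$ from $z$, and let $B'$ be the square halfway between $B_j$ and $U_{j,i}$. For $z\in B'$, (G2) gives $H(z,y)\le C2^j/n$. We decompose
\begin{equation}\label{eq:split}
h^{U_{j,i}}(z)=\sum_a\sum_{y\in I_a}H(z,y)h^{Q_a}(y)+w(z),\qquad w(z)=\sum_a\sum_{y\in I_a}H(z,y)\phi^{Q_a}(y).
\end{equation}
Let $E_j$ be the event that, for some $i$,
\[
\sum_a\avg_{Q_a}\big(m(\ell_j)-|h^{Q_a}|\big)_+>C_6M_j\qquad\text{or}\qquad\avg_{B'}|w|^2>C_64^j.
\]

For the first alternative, take one class at a time and condition on the field outside its squares. By Proposition \ref{prop:hit}, this alternative and $\Omega_{B_{j+1}}$ occur together with conditional probability at most $C^{M_j}e^{-cC_6M_j}$.

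For the second, note that $w$ is independent of $\F_{B_{j+1}^c}$. By (G1), the term of $w(z)$ indexed by $a$ has variance $O(4^j/M_j^2)$. The terms in one class are independent, so $\Var w(z)\le C4^j/M_j$. By \eqref{eq:quad}, the second alternative has probability at most $2e^{-cC_6M_j}$. This proves the probability bound in \eqref{eq:Ej} for large $C_6$.

Now suppose that $\mathcal A\setminus E_j$ occurs. As $w$ is harmonic, (G2) gives $\max_{B_j}|w|\le C4^j$. By subharmonicity and \eqref{eq:curv},
\begin{align*}
\sum_a\max_{I_a}\big(m(\ell_j)-\theta\cdot h^{Q_a}\big)_+
&\le C\sum_a\avg_{\frac34Q_a}\Big[\big(m(\ell_j)-|h^{Q_a}|\big)_++\frac4T|h^{Q_a}-X|^2\Big]\\
&\le CM_j\log M_j .
\end{align*}
Moreover, $H(z,I_a)\le C2^j/M_j$ and $m_n-m(\ell_j)\le2\log M_j$. So \eqref{eq:split} yields, on $B_j$,
\[
\theta\cdot h^{U_{j,i}}\ge m_n-C4^j\log M_j\ge m_n-v8^j,
\]
provided $v_1$ is large. Thus $\mathcal B_j$ fails, and \eqref{eq:Ej} is proved.

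\emph{Step 4: iteration.} On $\mathcal A\setminus\mathcal B_{j+1}$, the event $\mathcal H$ of Lemma \ref{lem:compare} holds for $B_{j+1}\subset U_{j+1,i}$ for at least one $i$. Here $K=v8^{j+1}$ and $\gamma\ge c2^{-j}$. For large $v_1$ we have $CK^2/\gamma\le M_j$. Hence, for $j<j_*$,
\[
\mu[\mathcal A\cap\mathcal B_j\setminus\mathcal B_{j+1}]\le Ce^{-M_j}.
\]
At the last level we simply divide \eqref{eq:Ej} by $\P[\Omega]\ge e^{-CT^2}$. This gives $\mu[\mathcal A\cap\mathcal B_{j_*}]\le Ce^{-M_{j_*}}$. Summing over $j$, we obtain
\[
\mu[\mathcal B_0\cup\mathcal B_1]\le Ce^{-v^7}+Ce^{-T},
\]
which proves (a).

If $E\in\sigma(\phi^U)$, then $E$ is independent of $\F_{B_1^c}$. Lemma \ref{lem:compare}, applied on $\mathcal A\setminus\mathcal B_1$, gives
\[
\mu[E]\le Ce^{C_7v^2}\P[E]+Ce^{-v^7}+Ce^{-T}.
\]
Choose $v^2=T^2\wedge\frac1{2C_7}\log(1/\P[E])$. This proves (b), which is trivial if this value of $v$ is below $v_1$.
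\end{proof}

\subsection{Upper bound on the height}

The vector $\theta$ depends on many sites, and conditioning on it would destroy the correlation inequalities. We break the symmetry at a single site instead.

\begin{proof}[Proof of Proposition \ref{prop:up}]
Choose a site $z$ at a small macroscopic distance from $\partial\Lambda_n$, so that $c\le u(z)\le1-c$. Let $V\subset\Lambda_n\setminus D_n$ be a square centred at $z$ with radius of order $n$. Under $\mu$, the vector $\zeta=\phi^V(z)$ is still centred Gaussian, with variance $T+O(1)$. Outside a rare event, \eqref{eq:lin} gives
\[
|\phi(z)-Xu(z)|\le C\sqrt T+|\zeta|,\qquad|\la\phi,\rho\ra-X|\le C\sqrt T .
\]
Therefore $Tu(z)\le|\phi(z)|\le m_n$ outside a rare event. Put $e=\phi(z)/|\phi(z)|$. Applying \eqref{eq:curv} with $x=\phi(z)/u(z)$ gives
\[
|\la\phi,\rho\ra|\le e\cdot\la\phi,\rho\ra+C+C|\zeta|^2/T .
\]
It thus suffices to bound the upper tail of $\la\phi^1,\rho\ra$ under $\mu$, given $\phi(z)=(y,0,\dots,0)$ with $0\le y\le m_n$.

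Under $\P$ with this conditioning, $\phi^\perp=(\phi^2,\dots,\phi^N)$ is a Dirichlet GFF on $\Lambda_n\setminus\{z\}$, independent of $\phi^1$. Let $S=\{x\in D_n:|\phi^\perp(x)|<R\}$. Let $\eta$ be an independent scalar Dirichlet GFF on $\Lambda_n\setminus\{z\}$, and define
\[
a(S)=\min\big\{a\ge0:\ \P[a+\eta\ge R\text{ on }S\mid S]\ge\tfrac12\big\}.
\]
By Proposition \ref{prop:miss}, $\P[a(S)>m_n+v\mid\phi(z)]\le Ce^{-v/2}$. This event is decreasing in $(|\phi^i|)_{i\ge2}$, whereas $\P[\Omega\mid\phi^\perp,\phi(z)]$ is increasing in these variables. By Lemma \ref{lem:FKG}(b), the same bound holds under $\mu$.

Given also $\phi^\perp$, the constraint on $\phi^1$ is of the type in Lemma \ref{lem:FKG}(a). Raise all the boundary values, including the one at $z$, to $a'=a(S)\vee y$. Then condition on the increasing event $\{\phi^1\ge R\text{ on }S\}$, which implies $\Omega$. Both steps increase $\phi^1$ stochastically. The result is the field $a'+\eta$ conditioned on an event of probability at least $\frac12$. Since $\Var\la\eta,\rho\ra\le C$, we get
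\[
\mu\big[\la\phi^1,\rho\ra>a'+v\ \big|\ \phi^\perp,\phi(z)\big]\le2e^{-cv^2}.
\]
Combining the two tail bounds completes the proof.
\end{proof}

\section{Freezing of spins of the conditioned field}\label{sec:freeze}

\subsection{Fluctuations orthogonal to the common direction}

\begin{proof}[Proof of Proposition \ref{prop:perp}]
Let $N\ge2$. We rotate the field by a site-dependent angle $g$, chosen so that the change of energy isolates $\la\psi,\rho\ra$.

\emph{Step 1: the angle.} The operator $Pk=\kappa G(k\omega)$ is a Markov operator on $D_n$ with invariant measure $\omega$. By (G1), $P(x,y)\ge c\,\omega(y)$. The function $f_0=G(\rho-\omega)$ is bounded and satisfies $\la f_0,\omega\ra=0$. By Doeblin's theorem, $f=\sum_{j\ge0}P^jf_0$ converges and is bounded uniformly in $n$. It satisfies $f=f_0+Pf$ on $\Lambda_n$, that is,
\begin{equation}\label{eq:f}
\En(f,k)-\kappa\la fk,\omega\ra=\la k,\rho-\omega\ra\qquad\text{for all }k\text{ vanishing off }\Lambda_n.
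\end{equation}
In particular $\En(f)\le C$. At macroscopic distance from $\partial\Lambda_n$, (G1) and \eqref{eq:eq} give $u\ge c$ and
\begin{equation}\label{eq:grad}
|\nabla f(x)|+|\nabla u(x)|\le\frac Cn\log\frac{Cn}{1+\dist(x,\supp\omega)}.
\end{equation}
Let $\chi$ be a cutoff that equals $1$ on $D_n$, vanishes within distance $cn$ of $\partial\Lambda_n$, and satisfies $|\nabla\chi|\le C/n$. Put $g=\chi f/u$. Then $\sum|\nabla g|^4\le Cn^{-2}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:g}
\sum_y|\nabla g(y)|^2\le C,\qquad\max_x\sum_yG(x,y)|\nabla g(y)|^2\le C.
\end{equation}

\emph{Step 2: the rotation identity.} Define the antisymmetric form
\[
\J(k,k')=\En(k',gk)-\En(k,gk')=\frac1{2\pi}\sum_{\{x,y\}:x\sim y}(g(y)-g(x))\big(k(x)k'(y)-k(y)k'(x)\big).
\]
Fix coordinates $i\ne j$, and rotate $(\phi^i(x),\phi^j(x))$ by the angle $sg(x)$ at each site. This flow preserves Lebesgue measure and $\Omega$. The derivative of $\frac12\En(\phi)$ along it is $J_{ij}=\J(\phi^i,\phi^j)$. Integration by parts shows that $\E_\mu J_{ij}^2$ equals the mean of the derivative of $J_{ij}$ along the flow. Thus
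\[
\E_\mu J_{ij}^2=\frac1{2\pi}\sum_{\{x,y\}:x\sim y}(g(y)-g(x))^2\,\E_\mu\big[\phi^i(x)\phi^i(y)+\phi^j(x)\phi^j(y)\big]\le CT^2.
\]
We used \eqref{eq:g} and the bound $\E_\mu|\phi(x)|^2\le CT^2$, which follows from Proposition \ref{prop:global} and \eqref{eq:lin}.

\emph{Step 3: expansion.} Inserting $\phi=Xu+\psi$ gives
\begin{equation}\label{eq:J}
J_{ij}=X^iW^j-X^jW^i+\J(\psi^i,\psi^j),\qquad W=\J(u,\psi).
\end{equation}
By \eqref{eq:f}, $W=\la\psi,\rho\ra-Z$, where $Z=\En(\phi,(1-\chi)f)$. The function $(1-\chi)f$ vanishes on $D_n$, so $Z$ is independent of the field on $D_n$. Hence $Z$ has the same law under $\mu$ as under $\P$, and $\E_\mu|Z|^2\le C$.

Up to the factor $1/2\pi$, $\J(\psi^i,\psi^j)$ is the difference of
\[
\Sigma=\sum_{\{x,y\}:x\sim y}(g(y)-g(x))\,\psi^i(x)\,(\psi^j(y)-\psi^j(x))
\]
and the same sum with $i$ and $j$ exchanged. Here we fix an orientation of each edge. Under $\P$, the covariance matrix of $\nabla\psi^j$ is at most $2\pi$ times the identity. So, given $\psi^i$, the variable $\Sigma$ is centred Gaussian with variance at most $C\sum_x|\nabla g(x)|^2\psi^i(x)^2$. By \eqref{eq:g}, this Gaussian quadratic form has mean $O(T)$ and bounded operator norm. Then \eqref{eq:quad} gives $\E e^{\pm c\Sigma}\le e^{CT}$. By \eqref{eq:transfer}, $|\J(\psi^i,\psi^j)|\le CT$ outside a rare event.

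Let $\perp$ denote the projection orthogonal to $\theta$. Then $\sum_{i<j}(X^iW^j-X^jW^i)^2=|X|^2|W^\perp|^2$, and $|X|\ge T$ outside a rare event. So Step 2 and \eqref{eq:J} give $\E_\mu|W^\perp|^2\le C$. Finally, $\la\phi,\rho\ra^\perp=W^\perp+Z^\perp$.
\end{proof}

\subsection{Pointwise behaviour in the bulk}

\begin{proof}[Proof of Theorems \ref{thm:rep}(ii) and \ref{thm:freeze}(i)]
Choose boundedly many pairs $B\subset U$ from Proposition \ref{prop:low}, such that the squares $\frac12B$ cover $\K_n$. For $x,y\in\K_n$ put
\[
V=Q(x,nT^{-C_8})\cup Q(y,nT^{-C_8}),
\]
where $C_8$ is a large constant. Each connected component $V'$ of $V$ lies in one of the squares $B$.

We first show that the constraint on $V$ is not felt. On the event $\{\min_B\theta\cdot h^U\ge m_n-\log T\}$,
\[
\P[\Omega_{V'}^c\mid\F_{V^c}]\le q:=\P\big[\max_{V'}|\phi^U|>m_n-\log T-R\ \big|\ \F_{(V')^c}\big].
\]
The variable $q$ is a function of $\phi^U$. A union bound gives $\E q\le T^{C-2C_8}$, with $C$ independent of $C_8$. By Proposition \ref{prop:low}, $\P[\Omega_V\mid\F_{V^c}]\to1$ in $\mu$-probability. Under $\mu$ and given $\F_{V^c}$, the field $\phi^V$ is a Dirichlet GFF conditioned on $\Omega_V$. Since $\theta$ is $\F_{V^c}$-measurable, the law of $(\theta,\phi^V)$ is within $o(1)$ in total variation of that of a uniform vector and an independent Dirichlet GFF on $V$.

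Put $\Delta_x=\phi(x)-m_n\theta$. Let $\rho$ be a mean-value measure at $x$, of radius of order $n$ and supported in $B$. Then
\[
\Delta_x-\phi^V(x)=\big(\la\phi,\rho\ra-m_n\theta\big)-\la\phi^U,\rho\ra+\big(\phi^U(x)-\phi^V(x)\big).
\]
The first term is tight by Theorem \ref{thm:rep}(i). The other two are functions of $\phi^U$ with $\P$-variance $O(\log T)$. By Proposition \ref{prop:low}(b), $(\Delta_x-\phi^V(x))/\sqrt T\to0$ in $\mu$-probability. The same holds at $y$. By (G1),
\[
G_V(x,x)=T+O(\log T),\qquad G_V(x,y)=T-\log(1+|x-y|)+O(\log T).
\]
This proves Theorem \ref{thm:rep}(ii), and identifies the joint asymptotic law of $(\theta,\Delta_x/\sqrt T,\Delta_y/\sqrt T)$.

All moments of $\Delta_x/\sqrt T$ are bounded under $\mu$. To see this, write
\[
\Delta_x=\phi^U(x)+(h^U(x)-X)+(X-m_n\theta)
\]
and apply Proposition \ref{prop:low}(b), \eqref{eq:lin} and Proposition \ref{prop:global} to the three terms in turn. Since $\sigma(x)=\theta+\Delta_x^\perp/m_n+O(|\Delta_x|^2/m_n^2)$, we conclude that
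\[
\E_\mu[1-\sigma(x)\cdot\sigma(y)]=\frac{\E_\mu|\Delta_x^\perp-\Delta_y^\perp|^2}{2m_n^2}+O(T^{-3/2})=\frac{(N-1)\log(1+|x-y|)+o(T)}{4T^2}.\qedhere
\]
\end{proof}

\subsection{Freezing up to the boundary}

\begin{proof}[Proof of Theorem \ref{thm:freeze}(ii)]
The first inequality follows from $\big|a/|a|-\theta\big|\le|a-2\theta|$. For the second, fix $x\in D_n$.

We first bound the norm from above. Fix a unit vector $e$ and condition on the components of $\phi$ orthogonal to $e$. By Lemma \ref{lem:FKG}(a), $e\cdot\phi$ is dominated by a scalar GFF with boundary value $2T+C$, conditioned to be at least $R$ on $D_n$. A union bound shows that this event has probability at least $\frac12$ if $C$ is large. Hence $\mu[e\cdot\phi(x)>2T+C+s]\le2e^{-cs^2/T}$. A union bound over a net of directions with mesh $1/T$ gives
\begin{equation}\label{eq:norm}
\E_\mu|\phi(x)|^2\le4T^2+CT^{3/2}\sqrt{\log T}.
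\end{equation}

Next, let $V\subset\Lambda_n$ be a square containing $x$. We claim that $\E_\mu[\phi(y)\cdot\phi^V(x)]\ge0$ for every $y$. Fix a coordinate $i$ and condition on the others. The constraint then reads $|\phi^i(w)|\ge r_w$ for some $r_w\ge0$. The $i$th coordinate of $\phi^V(x)$ is $\En(\phi^i,k)$, where $k=G_V(x,\cdot)\ge0$. Integrate by parts in the direction $k$. We obtain $k(y)$, plus boundary terms at $\phi^i(w)=\pm r_w$. By symmetry, these are non-negative multiples of the conditional mean of $\phi^i(y)$ given $\phi^i(w)=r_w$. They are non-negative by Lemma \ref{lem:FKG}(c), and the claim follows.

Averaging over $y$ and $V$ gives $\E_\mu[X\cdot\phi(x)]\ge\E_\mu[X\cdot\la\phi,\rho\ra]$, where $\rho$ is the mean-value measure on $Q(x,n/T)$. By \eqref{eq:grad}, $\la u,\rho\ra\ge1-C\log T/T$. Also $\Var_\P\la\psi,\rho\ra\le C\log T$. So Proposition \ref{prop:global} and \eqref{eq:lin} yield
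\[
\E_\mu[X\cdot\phi(x)]\ge4T^2-CT^{3/2}\sqrt{\log T}.
\]
Together with \eqref{eq:norm}, this gives $\E_\mu|\phi(x)-X|^2\le CT^{3/2}\sqrt{\log T}$. Since $|X-2T\theta|=O(\log T)$ outside a rare event, the proof is complete.
\end{proof}

\subsection{The hard wall}\label{sec:wall}

Let $N=1$ and redefine $\Omega_V=\{\phi\ge0\text{ on }V\}$. Then $\theta=1$ on $\Omega$. The proofs of Theorems \ref{thm:cost} and \ref{thm:rep} apply with the following changes.
\begin{itemize}
\item On $\Omega_V$, the field avoids the interval $(-2R,0)$. We therefore apply Proposition \ref{prop:hit} with the target shifted by $R$, which only changes the constant in front of the exponential.
\item In the proofs of \eqref{eq:lower} and \eqref{eq:repair}, the set $S$ is all of $D_n$ or all of $B$. The configurations constructed there satisfy $\phi\ge R$ on $S$, so they respect the wall.
\item In Lemma \ref{lem:compare}, both events are increasing in $\phi$, so Lemma \ref{lem:FKG}(a) replaces Lemma \ref{lem:FKG}(b).
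\item In Proposition \ref{prop:up} no rotation is needed, since $\phi(z)>0$ outside a rare event. Proposition \ref{prop:perp} is empty.
\end{itemize}
Thus the field above a hard wall has bulk height $2\log n-\frac34\log\log n+O(1)$, while its boundary average is $X=2\log n-\frac{11}4\log\log n+O(1)$.

\end{document}
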